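\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\title{On the chromatic number of disjointness graphs of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\maketitle

\begin{abstract}
An $x$-monotone curve is the graph of a continuous function on an interval. Pach and Tomon found the largest chromatic number of a disjointness graph of such curves with clique number $k$ in two cases: when the curves start on a vertical line, and when they cross one. We solve the corresponding problem in every dimension.

A \emph{surface} is the graph of a continuous function on a convex domain in $\R^n$. Suppose that the domains arise from a polytope by parallel displacements of its facets, subject to any prescribed homogeneous linear equations. We prove that the largest chromatic number is then exactly the value at $k$ of the order polynomial of an explicit poset. This covers boxes, as well as the translates and the homothets of every polytope. For boxes, the poset is the Boolean lattice of rank $2n$, and in the triangle-free case the answer is a Dedekind number, $168$ for $n=2$. We also show that a translation-invariant class of convex domains gives a $\chi$-bounded class of graphs if and only if it consists of polytopes with finitely many facet directions in total.
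\end{abstract}

\section{Introduction}

In the \emph{disjointness graph} of a finite family of sets, the sets are the vertices and the disjoint pairs are the edges. We write $\omega(G)$, $\alpha(G)$ and $\chi(G)$ for the clique number, independence number and chromatic number of a graph $G$, and $[k]$ for $\{1,\dots,k\}$. A class of graphs is \emph{$\chi$-bounded} if, for every $k$, its members with $\omega\le k$ have bounded chromatic number. The smallest such bound, as a function of $k$, is the \emph{optimal bounding function} of the class.

\paragraph{Curves in the plane.}
Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT} and Pach and T\"or\H{o}csik \cite{PaT} showed that disjointness graphs of $x$-monotone curves, and of planar convex sets, satisfy $\chi\le\omega^4$. Monotonicity cannot be dropped \cite{PTT}, not even for polygonal chains made of two segments \cite{PTT2}.

Pach and Tomon \cite{PT} determined the optimal bounding function in two cases. It is $\binom{k+1}{2}$ for $x$-monotone curves that are \emph{grounded}, that is, have their left endpoints on the $y$-axis. It is $\frac{k+1}{2}\binom{k+2}{3}$ for $x$-monotone curves that meet the $y$-axis. For arbitrary $x$-monotone curves, they obtained the upper bound $k^2\binom{k+1}{2}$ and asked for the exact value. Building on their construction, Cames van Batenburg, Chudnovsky, Cook, Davies, Kim and Oum \cite{CCC} recently proved that the optimal bounding function for unions of $d$ comparability graphs is $k^d$.

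\paragraph{Higher dimensions.}
Segments in $\R^n$ satisfy $\chi\le\omega^4+\omega^3$ \cite{PTT}, but every graph is the disjointness graph of convex sets in $\R^3$; this goes back to Tietze \cite{Ti}. Thus, some restriction on the objects is needed.

We consider the direct analogue of $x$-monotone curves. A \emph{surface over} a nonempty compact convex set $D\subset\R^n$ is the graph, in $\R^{n+1}$, of a continuous function $D\to\R$. We call $D$ its \emph{domain}. For a class $\D$ of domains, let $f_{\D}(k)$ be the supremum of $\chi(G)$ over all disjointness graphs $G$ of surfaces with domains in $\D$ such that $\omega(G)\le k$. The two results of Pach and Tomon evaluate $f_{\D}$ for two classes of intervals.

\paragraph{Our results.}
We show that both formulas are instances of a single one, valid in all dimensions. Let
$$K=\{x\in\R^n:\langle u_i,x\rangle\le b_i\mbox{ for all } i\in[d]\}$$
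be an $n$-dimensional polytope with $d$ facets, and let $W$ be a linear subspace of $\R^d$. A \emph{$W$-deformation} of $K$ is a nonempty set of the form
$$K(t)=\{x\in\R^n:\langle u_i,x\rangle\le b_i+t_i\mbox{ for all } i\in[d]\},\qquad t\in W.$$
Suitable choices of $W$ give the translates of $K$, the homothets of $K$, or all polytopes with the facet normals of $K$.

Call $t\in W$ \emph{generic} if $t_i\ne0$ for every coordinate $i$ that does not vanish identically on $W$, and put $S(t)=\{i:t_i>0\}$. The \emph{sign poset} of $W$ is
$$T(W)=\{S(t): t\in W\mbox{ is generic}\},$$
ordered by inclusion. For instance, $T(\R^d)$ is the Boolean lattice $B_d$ of all subsets of $[d]$.

The \emph{order polynomial} $\Omega(T,k)$ of a finite poset $T$ counts the weakly order-preserving maps $T\to[k]$, or equivalently the weakly order-reversing ones. It has degree $|T|$ in $k$, and its leading coefficient is the number of linear extensions of $T$ divided by $|T|!$; see \cite{St}.

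\begin{theorem}\label{upper}
Let $G$ be the disjointness graph of a family of surfaces over $W$-deformations of $K$. If $\omega(G)\le k$, then $\chi(G)\le\Omega(T(W),k)$.
\end{theorem}

\begin{theorem}\label{lower}
For all $K$, $W$ and $k\ge1$, there is a family of piecewise linear surfaces over $W$-deformations of $K$ whose disjointness graph $G$ satisfies
$$\omega(G)=k\qquad\mbox{and}\qquad\chi(G)=\frac{|V(G)|}{\alpha(G)}=\Omega(T(W),k).$$
The domains can be taken of the form $K(t)$ with $t$ arbitrarily close to $0$.
\end{theorem}

The table lists some special cases. Here $M(d)=\Omega(B_d,2)$ is the $d$th \emph{Dedekind number}, the number of monotone Boolean functions of $d$ variables.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
domains $\D$ & sign poset & $f_{\D}(k)$ & $f_{\D}(2)$\\ \hline
intervals $[0,b]$ & $B_1$ & $\binom{k+1}{2}$ & $3$\\
all intervals & $B_2$ & $\frac{k+1}{2}\binom{k+2}{3}$ & $6$\\
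homothets of a triangle & $B_3$ & $(1+o(1))k^8/840$ & $20$\\
axis-parallel rectangles & $B_4$ & $\Theta(k^{16})$ & $168$\\
axis-parallel boxes in $\R^n$ & $B_{2n}$ & $\Theta(k^{4^n})$ & $M(2n)$\\
translates of a cube in $\R^n$ & antichain of size $2^n$ & $k^{2^n}$ & $2^{2^n}$
\end{tabular}
\end{center}

The first two rows contain the exact results of \cite{PT}. Since Theorem~\ref{upper} does not require the domains to have a common point, the second row also closes the gap left there. To the best of our knowledge, no optimal bounding function was known for surfaces when $n\ge2$.

Next, we show that the restriction to finitely many facet directions is necessary. A \emph{convex body} is a compact convex set with nonempty interior. A class of convex bodies is \emph{closed under averaging} if it contains $\lambda A+(1-\lambda)B$ whenever it contains $A$ and $B$ and $0<\lambda<1$.

\begin{theorem}\label{dichotomy}
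Let $\D$ be a nonempty class of convex bodies in $\R^n$ that is closed under translations.
\begin{enumerate}
\item[(i)] Suppose that all members of $\D$ are polytopes, and that their facets have $d<\infty$ different outer unit normals in total. Then $f_{\D}(k)\le\Omega(B_d,k)$. If $\D$ is also closed under averaging, then $f_{\D}$ is the order polynomial of a subposet of $B_d$.
\item[(ii)] In every other case, there are disjointness graphs of surfaces with domains in $\D$ that have arbitrarily large girth and chromatic number.
\end{enumerate}
\end{theorem}

In particular, for the translates or the homothets of an arbitrary convex body, $f_{\D}$ is completely determined. It is an explicit order polynomial if the body is a polytope, and it is infinite for all $k\ge2$ otherwise. For homothets in the plane, only the number of sides matters.

\begin{corollary}\label{polygons}
Let $\D$ be the class of positive homothets of a convex $d$-gon. Then $f_{\D}$ is a polynomial of degree $d^2-d+2$ that depends only on $d$, and
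$$\binom{2d-1}{d}+2\le f_{\D}(2)\le d\binom{2d-1}{d}+2 .$$
\end{corollary}

Our proofs use several earlier ideas. Labelling vertices by the lengths of longest paths goes back to Seidenberg \cite{Se}, and labels that are monotone maps were used in Ramsey theory by Moshkovitz and Shapira \cite{MS}. The lexicographic choice of the domains in Section~\ref{sect:sequences} and the disjointness rule in Section~\ref{sect:lower} extend the ``LEX property'' and the ``mountain-paths'' of Pach and Tomon \cite{PT}. From \cite{CCC} we take the idea of replacing their random graph by a graph of large girth.

In Section~\ref{sect:upper}, we prove Theorem~\ref{upper}. Section~\ref{sect:sequences} contains a sharp Erd\H{o}s--Szekeres-type theorem for polytopes, from which we derive Theorem~\ref{lower} in Section~\ref{sect:lower}. Theorem~\ref{dichotomy} and Corollary~\ref{polygons} are proved in Section~\ref{sect:classes}. We close with an application and two problems.

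\section{A bounding function for surfaces\\--Proof of Theorem~\ref{upper}}\label{sect:upper}

We begin with a coloring lemma. Let $T$ be a finite poset, and consider a directed graph whose edges are labelled by elements of $T$. A directed walk is \emph{descending} if the labels of its consecutive edges form a weakly decreasing sequence. The \emph{size} of a walk is the number of its vertices, counted with repetition. A single vertex is a descending walk of size $1$.

\begin{lemma}\label{coloring}
If there is no descending walk of size $k+1$, then the underlying graph can be properly colored with $\Omega(T,k)$ colors.
\end{lemma}

\begin{proof}
For a vertex $v$ and $S\in T$, let $c_v(S)$ be the largest size of a descending walk that ends at $v$ and has all of its labels at least $S$. Then $c_v$ is a weakly order-reversing map $T\to[k]$. We use this map as the color of $v$.

Let $u\to v$ be an edge with label $S$. Appending it to a walk that attains $c_u(S)$ gives a descending walk ending at $v$, with all labels at least $S$. Hence $c_v(S)>c_u(S)$, and so $c_u\ne c_v$.
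\end{proof}

\begin{definition}
A sequence of sets $D_1,\dots,D_r$ is \emph{unimodal} if $D_a\cap D_c\subseteq D_b$ whenever $a<b<c$.
\end{definition}

Let $t,t'\in W$. We say that $S\in T(W)$ is a \emph{type} of the ordered pair $(t,t')$ if
$$t_i\le t'_i\ \mbox{ for all } i\in S,\qquad t_i\ge t'_i\ \mbox{ for all } i\notin S.$$
Every pair has a type. Indeed, the generic vectors are dense in $W$, and we can take $S=S(g)$ for any generic $g$ sufficiently close to $t'-t$.

\begin{lemma}\label{unimodal}
Let $t^1,\dots,t^r\in W$, and let $S_a$ be a type of $(t^a,t^{a+1})$ for $1\le a<r$. If $S_1\supseteq\dots\supseteq S_{r-1}$, then the sequence $K(t^1),\dots,K(t^r)$ is unimodal.
\end{lemma}

\begin{proof}
Fix $i\in[d]$. The indices $a$ with $i\in S_a$ form an initial segment. Therefore, the sequence $t^1_i,\dots,t^r_i$ first weakly increases and then weakly decreases. Consequently, $t^b_i\ge\min\{t^a_i,t^c_i\}$ whenever $a<b<c$. As this holds for every $i$, we have $K(t^a)\cap K(t^c)\subseteq K(t^b)$.
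\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For every vertex $v$ of $G$, let $F_v:D_v\to\R$ be the corresponding function, and fix $t^v\in W$ with $D_v=K(t^v)$.

Consider an edge $uv$ of $G$. If $D_u\cap D_v\neq\emptyset$, then $F_v-F_u$ is continuous and nowhere zero on this convex set, so it has constant sign. In this case, we direct the edge from the lower surface to the upper one. If $D_u\cap D_v=\emptyset$, we direct the edge arbitrarily. In both cases, a directed edge $u\to v$ satisfies
\begin{equation}\label{below}
F_u(x)<F_v(x)\qquad\mbox{for all }x\in D_u\cap D_v.
\end{equation}
Label the edge $u\to v$ with a type of $(t^u,t^v)$.

Let $v_1,\dots,v_r$ be a descending walk, let $a<c$, and let $x\in D_{v_a}\cap D_{v_c}$. By Lemma~\ref{unimodal}, we have $x\in D_{v_b}$ for all $a\le b\le c$. Hence, by \eqref{below},
$$F_{v_a}(x)<F_{v_{a+1}}(x)<\dots<F_{v_c}(x).$$
Thus, the surfaces $v_a$ and $v_c$ are disjoint. In particular, they are distinct, since they are nonempty. It follows that a descending walk of size $r$ spans a clique of size $r$, so $r\le k$. The theorem now follows from Lemma~\ref{coloring}.
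\end{proof}

\section{Sequences with no long unimodal subsequence}\label{sect:sequences}

The domains of our extremal surfaces come from the following theorem. For the intervals $[0,b]$, it is a statement about unimodal subsequences of real sequences, a topic studied by Chung \cite{Ch}.

\begin{theorem}\label{ES}
The longest sequence of $W$-deformations of $K$ with no unimodal subsequence of length $k+1$ has exactly $\Omega(T(W),k)$ terms. Such a sequence can be chosen to consist of sets $K(t)$ with $t$ arbitrarily close to $0$.
\end{theorem}

\begin{proof}
Write $T=T(W)$. First, let $K(t^1),\dots,K(t^N)$ be a sequence with no unimodal subsequence of length $k+1$. In the complete graph on $[N]$, direct each edge $ab$ with $a<b$ from $a$ to $b$, and label it with a type of $(t^a,t^b)$. By Lemma~\ref{unimodal}, there is no descending walk of size $k+1$. Lemma~\ref{coloring} then gives $N\le\Omega(T,k)$.

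\smallskip
For the construction, list the elements of $T$ as $S_1,\dots,S_m$, in any order. Choose generic vectors $g_1,\dots,g_m\in W$ with $S(g_j)=S_j$. Let $\eta>0$ be sufficiently small in terms of $K$, $k$ and these vectors. To every weakly order-reversing map $c:T\to[k]$, assign the vector
$$t(c)=\sum_{j=1}^m\eta^j\,c(S_j)\,g_j\in W.$$
All of these vectors tend to $0$ as $\eta\to0$. Order the maps $c$ lexicographically according to $(c(S_1),\dots,c(S_m))$, and list the $\Omega(T,k)$ sets $K(t(c))$ in this order.

Suppose that $c$ precedes $c'$, and let $j$ be the first index with $c(S_j)\ne c'(S_j)$. Then $c(S_j)<c'(S_j)$, and
$$t(c')-t(c)=\eta^j\big((c'(S_j)-c(S_j))\,g_j+O(\eta)\big).$$
Hence $t(c')-t(c)$ is generic, and $S(t(c')-t(c))=S_j$.

Now let $c_1,\dots,c_r$, where $r\ge2$, give a unimodal subsequence. Put $t^a=t(c_a)$ and $R_a=S(t^{a+1}-t^a)$. By the previous paragraph,
\begin{equation}\label{step}
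c_a(R_a)<c_{a+1}(R_a)\qquad\mbox{for }1\le a<r.
\end{equation}

We claim that $R_a\subseteq R_{a-1}$ for $1<a<r$. Suppose that $i\in R_a\setminus R_{a-1}$. Then $t^{a+1}_i>t^a_i$, so the $i$th coordinate does not vanish on $W$. Since $t^a-t^{a-1}$ is generic and $i\notin R_{a-1}$, we also have $t^{a-1}_i>t^a_i$. Let $p_i$ be a fixed point in the relative interior of the $i$th facet of $K$, and set
$$x=p_i+\min\{t_i^{a-1},t_i^{a+1}\}\,\frac{u_i}{|u_i|^2}.$$
This point satisfies the $i$th defining inequality of $K(t^{a-1})$ and of $K(t^{a+1})$, but it violates that of $K(t^a)$. The point $p_i$ satisfies all the other defining inequalities of $K$ strictly. As $\eta$ is small, $x$ satisfies all the other inequalities of $K(t^{a-1})$ and $K(t^{a+1})$. Thus $x\in K(t^{a-1})\cap K(t^{a+1})\setminus K(t^a)$, which contradicts unimodality and proves the claim.

Since $c_a$ is order-reversing, the claim and \eqref{step} give
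$$c_{a+1}(R_a)>c_a(R_a)\ge c_a(R_{a-1})\qquad\mbox{for }1<a<r.$$
Also, $c_2(R_1)\ge2$ by \eqref{step}. By induction, $c_r(R_{r-1})\ge r$, and therefore $r\le k$.
\end{proof}

\section{Construction of the surfaces--Proof of Theorem~\ref{lower}}\label{sect:lower}

We use the following form of Erd\H{o}s's theorem \cite{Er} on girth and chromatic number. It is proved in \cite{CCC}, where it is attributed to Lin and Zhu.

\begin{theorem}[\cite{CCC}]\label{girth}
For all positive integers $g$ and $N$, there is a graph $H$ of girth larger than $g$ such that $\chi(H)=|V(H)|/\alpha(H)=N$.
\end{theorem}

Let $D_1,\dots,D_N$ be convex bodies in $\R^n$ with a common interior point $o$. Let $H$ be a graph of girth larger than $2N$, and let $\phi:V(H)\to[N]$ be a proper coloring of $H$. Direct every edge of $H$ toward its endpoint of larger color. A directed path has at most $N-1$ edges. Hence, by the girth condition, there is \emph{at most one directed path} from any vertex to any other. For a vertex $v$, write $D(v)=D_{\phi(v)}$.

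The next lemma places a surface over each $D(v)$, so that the edges of $H$ become disjoint pairs and few other disjoint pairs arise.

\begin{lemma}\label{realization}
There are distinct piecewise linear surfaces $\sigma_v$ over $D(v)$, for $v\in V(H)$, with the following properties.
\begin{enumerate}
\item[(a)] If $uw\in E(H)$, then $\sigma_u$ and $\sigma_w$ are disjoint.
\item[(b)] If $\sigma_u$ and $\sigma_w$ are disjoint and $\phi(u)\le\phi(w)$, then there is a directed path from $u$ to $w$, and every vertex $v$ of this path satisfies $D(u)\cap D(w)\subseteq D(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an ordered pair $e=(u,w)$ of distinct vertices \emph{bad} if $\phi(u)\le\phi(w)$ and the conclusion of (b) fails for it. For each bad pair, we choose a point $x_e$ in the interior of $D(u)\cap D(w)$ such that
\begin{equation}\label{cut}
\mbox{every directed path from $u$ to $w$ has a vertex $v$ with $x_e\notin D(v)$.}
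\end{equation}
There is a nonempty open set of such points. This is clear if there is no directed path from $u$ to $w$. Otherwise, the unique such path has a vertex $v$ with $D(u)\cap D(w)\not\subseteq D(v)$. Since $D(v)$ is closed and $D(u)\cap D(w)$ is the closure of its interior, this interior is not contained in $D(v)$ either. Hence, we may assume that the points $x_e$ differ from each other and from $o$.

Take pairwise disjoint small cubes $Q_e$, centered at the points $x_e$ and not containing $o$. We choose them so small that every $D_i$ that meets $Q_e$ contains $x_e$. Let $\beta_e:\R^n\to[0,1]$ be a continuous piecewise linear function that equals $1$ at $x_e$ and vanishes outside $Q_e$.

For a bad pair $e=(u,w)$, let $U_e$ be the set of vertices that can be reached from $u$ by a directed path, all of whose vertices $v$ satisfy $x_e\in D(v)$. Then $u\in U_e$, and $w\notin U_e$ by \eqref{cut}. Define $\sigma_v$ as the graph of the function
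$$F_v(x)=\phi(v)+N\sum_{e:\,v\in U_e}\beta_e(x),\qquad x\in D(v).$$

To check (a), let $a\to b$ be an edge of $H$, and let $x\in D(a)\cap D(b)$. Suppose that $a\in U_e$ and $\beta_e(x)>0$. Then $D(b)$ meets $Q_e$, so it contains $x_e$, and hence $b\in U_e$. Thus, every nonzero term of the sum in $F_a(x)$ also occurs in $F_b(x)$. As $\phi(a)<\phi(b)$, we obtain $F_a(x)<F_b(x)$.

To check (b), let $e=(u,w)$ be bad. We have
$$F_u(o)=\phi(u)\le\phi(w)=F_w(o),\qquad F_u(x_e)=\phi(u)+N>\phi(w)=F_w(x_e).$$
The segment $ox_e$ lies in both domains, so $\sigma_u$ and $\sigma_w$ intersect by the intermediate value theorem.

Finally, if $u\neq w$ and $\phi(u)\le\phi(w)$, then either $(u,w)$ is bad and $F_u(x_e)\ne F_w(x_e)$, or there is a directed path from $u$ to $w$ and $F_u(o)<F_w(o)$. So the surfaces are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $N=\Omega(T(W),k)$, and let $D_1,\dots,D_N$ be the sequence given by Theorem~\ref{ES}. Taking the deformations close enough to $K$, we ensure that they have a common interior point. Let $H$ be the graph given by Theorem~\ref{girth} with $g=2N$, and let $\phi$ be a proper $N$-coloring of $H$. Let $G$ be the disjointness graph of the surfaces in Lemma~\ref{realization}.

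By (a), $H$ is a spanning subgraph of $G$. By (b), $\phi$ is a proper coloring of $G$. Hence,
$$N=\frac{|V(H)|}{\alpha(H)}\le\frac{|V(G)|}{\alpha(G)}\le\chi(G)\le N.$$

Let $v_1,\dots,v_r$ form a clique in $G$, where $\phi(v_1)<\dots<\phi(v_r)$, and let $a<b<c$. By (b), there are directed paths from $v_a$ to $v_b$ and from $v_b$ to $v_c$. Their concatenation is the unique directed path from $v_a$ to $v_c$. Applying (b) to $v_a$ and $v_c$, we get $D(v_a)\cap D(v_c)\subseteq D(v_b)$. Thus, $D(v_1),\dots,D(v_r)$ is a unimodal subsequence of $D_1,\dots,D_N$, and so $r\le k$.

We have shown that $\omega(G)\le k$. If $k\ge2$ and $\omega(G)\le k-1$, then Theorem~\ref{upper} gives $\chi(G)\le\Omega(T(W),k-1)<N$, a contradiction. Therefore, $\omega(G)=k$.
\end{proof}

\section{Translation-invariant classes\\--Proofs of Theorem~\ref{dichotomy} and Corollary~\ref{polygons}}\label{sect:classes}

A boundary point $p$ of a convex body $D$ is \emph{regular} if $D$ has a unique supporting hyperplane at $p$. The regular points are dense in the boundary; see \cite{Sch}. We need two consequences.

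First, $D$ is the intersection of its supporting half-spaces at regular points. Indeed, let $x\notin D$. The boundary points that lie strictly between $x$ and some interior point of $D$ form a nonempty, relatively open subset of the boundary. One of them is regular, and the supporting half-space at that point does not contain $x$.

Second, let $p$ be regular with outer normal $u$, and let $\langle u,y\rangle<0$. Then $p+\varepsilon y$ is an interior point of $D$ for all sufficiently small $\varepsilon>0$. Otherwise, by convexity, the ray from $p$ in direction $y$ misses the interior of $D$. Separating the two gives a second supporting hyperplane at $p$.

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
(i) Let $u_1,\dots,u_d$ be the unit normals. The polytope $\{x:\langle u_i,x\rangle\le1\mbox{ for all }i\}$ has $d$ facets, and every member of $\D$ is an $\R^d$-deformation of it. Theorem~\ref{upper} gives $f_{\D}(k)\le\Omega(B_d,k)$.

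Suppose now that $\D$ is closed under averaging. For $D\in\D$, define $h(D)\in\R^d$ by $h_i(D)=\max_{x\in D}\langle u_i,x\rangle$. Then $D=\{x:\langle u_i,x\rangle\le h_i(D)\mbox{ for all }i\}$, and
$$h(\lambda A+(1-\lambda)B)=\lambda h(A)+(1-\lambda)h(B).$$
Thus, $h$ is injective on $\D$, and $h(\D)$ is convex. Choose $K\in\D$ with $h(K)$ in the relative interior of $h(\D)$, and let $h(K)+W$ be the affine hull of $h(\D)$.

For each $i$, some $A\in\D$ has a facet with normal $u_i$. By the choice of $K$, we can write $K=\lambda A+(1-\lambda)B$ with $B\in\D$ and $0<\lambda<1$. Hence, $K$ also has a facet with normal $u_i$. Every member of $\D$ is a $W$-deformation of $K$, and $K(t)\in\D$ for all $t\in W$ sufficiently close to $0$. By Theorems~\ref{upper} and~\ref{lower}, $f_{\D}(k)=\Omega(T(W),k)$.

\smallskip
(ii) By the first fact above, the members of $\D$ have infinitely many outer unit normals at regular points. Fix $g$ and $N$. Choose $K_1,\dots,K_N\in\D$, not necessarily distinct, and regular points $p_j$ of $K_j$ whose outer unit normals $u_j$ are distinct. Pick $\delta>0$ such that $(1+\delta)\langle u_i,u_j\rangle<1$ whenever $i\ne j$. For a small $\varepsilon>0$, put
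$$D_j=K_j-p_j+\varepsilon u_j\in\D,\qquad x_j=\varepsilon(1+\delta)u_j.$$
Then $x_j\notin D_j$. Apply the second fact with $y=-u_j$, and with $y=(1+\delta)u_i-u_j$ for $i\neq j$. It shows that the origin is an interior point of every $D_j$, and that $x_i\in D_j$ whenever $i\ne j$. Therefore, the sequence $D_1,\dots,D_N$ has no unimodal subsequence of length $3$.

Apply Lemma~\ref{realization} to this sequence and to a graph $H$ with $\chi(H)=N$ and girth larger than $\max\{g,2N\}$. The directed path in (b) cannot have an inner vertex, since that would give a unimodal subsequence of length $3$. Hence, the disjointness graph of the surfaces is $H$ itself.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{polygons}]
Place the origin inside the polygon $K$, and scale its normals so that $b_i=1$ for all $i$. Then $u_1,\dots,u_d$ are the vertices of the polar polygon; we number them cyclically. The homothet $(1+\lambda)K+a$ is $K(t)$ with $t_i=\lambda+\langle u_i,a\rangle$. Let $W$ be the space of all vectors of this form, where $\lambda\in\R$ and $a\in\R^2$. By Theorems~\ref{upper} and~\ref{lower}, $f_{\D}(k)=\Omega(T(W),k)$.

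The members of $T(W)$ correspond to the sets of vertices of the polar polygon that can be cut off by a line. These are $\emptyset$, $[d]$, and the $d(d-1)$ cyclic intervals of lengths $1,\dots,d-1$. This poset depends only on $d$, and it has $d^2-d+2$ elements.

The number $\Omega(T(W),2)$ counts the down-sets of $T(W)$. Consider a down-set other than the empty one and $T(W)$. Let $\ell_i$ be the length of its longest interval starting at $i$, or $0$ if there is none. This gives a bijection between such down-sets and the cyclic sequences $(\ell_1,\dots,\ell_d)$ with entries in $\{0,\dots,d-1\}$ that satisfy $\ell_{i+1}\ge\ell_i-1$ for all $i$.

The $d$ numbers $\ell_{i+1}-\ell_i+1$ are nonnegative integers with sum $d$, so there are $\binom{2d-1}{d}$ choices for them. Each choice determines the sequence up to an additive constant. The entries decrease by at most $1$ in each step, so the largest and the smallest entry differ by at most $d-1$. Hence, at least one and at most $d$ values of the constant are admissible.
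\end{proof}

\section{Concluding remarks}

Theorem~\ref{ES} has an application to vertical visibility. Polygons $C_1,\dots,C_N$, stacked in this order, form a \emph{visibility clique} if, for all $a<c$, some point of $C_a\cap C_c$ is not covered by any $C_b$ with $a<b<c$. Fulek and Radoi\v{c}i\'c \cite{FR} proved that a visibility clique of homothets of a convex $d$-gon has at most $2^{d^2-d+2}$ members. A visibility clique has no unimodal subsequence of length $3$. Thus, Theorem~\ref{ES} and the count in the proof of Corollary~\ref{polygons} improve their bound to
$$N\le d\binom{2d-1}{d}+2=O(\sqrt d\,4^d).$$

For a translation-invariant class of polytopes with finitely many facet directions that is not closed under averaging, Theorem~\ref{dichotomy} gives a polynomial upper bound, but not the exact value. For the classes in Theorems~\ref{upper} and~\ref{lower}, the exact value coincides with the Erd\H{o}s--Szekeres-type number of Theorem~\ref{ES}.

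\begin{problem}
Let $\D$ be a translation-invariant class of convex bodies. Is $f_{\D}(k)$ always the supremum of the lengths of the sequences in $\D$ with no unimodal subsequence of length $k+1$?
\end{problem}

Theorem~\ref{upper} also holds for compact convex sets in $\R^{n+1}$ whose vertical projections are $W$-deformations of $K$. Indeed, if two such sets are disjoint and their projections intersect, then a strictly separating hyperplane cannot be vertical. Hence \eqref{below} holds with vertical fibers in place of function values, and the rest of the proof is unchanged.

On the other hand, the surfaces in Theorem~\ref{lower} are not convex sets, and we do not prove that the bound is tight in the convex setting. In particular, our results do not settle the planar case considered in \cite{LMPT}.

\begin{problem}
Determine the order of magnitude of the optimal bounding function for disjointness graphs of convex sets, or of segments, in the plane.
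\end{problem}

\begin{thebibliography}{99}

\bibitem{CCC} W. Cames van Batenburg, M. Chudnovsky, L. Cook, J. Davies, S. Kim, and S. Oum, \emph{On the chromatic number of the union of comparability graphs,} arXiv:2606.09415 (2026).

\bibitem{Ch} F. R. K. Chung, \emph{On unimodal subsequences,} J. Combin. Theory Ser. A {\bf 29} (1980): 267--279.

\bibitem{Er} P. Erd\H{o}s, \emph{Graph theory and probability,} Canad. J. Math. {\bf 11} (1959): 34--38.

\bibitem{FR} R. Fulek and R. Radoi\v{c}i\'c, \emph{Vertical visibility among parallel polygons in three dimensions,} in: Graph Drawing and Network Visualization (GD 2015), Springer, 2015.

\bibitem{LMPT} D. Larman, J. Matou\v{s}ek, J. Pach, and J. T\"or\H{o}csik, \emph{A Ramsey-type result for convex sets,} Bull. London Math. Soc. {\bf 26} (1994): 132--136.

\bibitem{MS} G. Moshkovitz and A. Shapira, \emph{Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem,} Adv. Math. {\bf 262} (2014): 1107--1129.

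\bibitem{PTT} J. Pach, G. Tardos, and G. T\'oth, \emph{Disjointness graphs of segments,} in: 33rd Internat. Symp. Comput. Geom. (SoCG 2017), LIPIcs {\bf 77}, 59:1--15.

\bibitem{PTT2} J. Pach, G. Tardos, and G. T\'oth, \emph{Disjointness graphs of short polygonal chains,} J. Combin. Theory Ser. B {\bf 164} (2024): 29--43.

\bibitem{PT} J. Pach and I. Tomon, \emph{On the chromatic number of disjointness graphs of curves,} J. Combin. Theory Ser. B {\bf 144} (2020): 167--190; arXiv:1811.09158.

\bibitem{PaT} J. Pach and J. T\"or\H{o}csik, \emph{Some geometric applications of Dilworth's theorem,} Discrete Comput. Geom. {\bf 12} (1994): 1--7.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory,} 2nd ed., Cambridge University Press, 2014.

\bibitem{Se} A. Seidenberg, \emph{A simple proof of a theorem of Erd\H{o}s and Szekeres,} J. London Math. Soc. {\bf 34} (1959): 352.

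\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics, Vol. 1,} 2nd ed., Cambridge University Press, 2012.

\bibitem{Ti} H. Tietze, \emph{\"Uber das Problem der Nachbargebiete im Raum,} Monatsh. Math. Phys. {\bf 16} (1905): 211--216.

\end{thebibliography}
\end{document}
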